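\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title{Dually Lorentzian Polynomials of Higher Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ross, S\"u\ss\ and Wannerer characterized the constant coefficient differential operators that preserve Lorentzian polynomials, that is, the Hodge-Riemann relations in degrees at most one. We extend their theorem to degrees at most $r$, for every $r$. As a consequence we determine, for each $(p,q)$, the polynomials in K\"ahler classes that satisfy the hard Lefschetz theorem and the Hodge-Riemann relations on $H^{p,q}$ of every compact K\"ahler manifold. The answer depends only on $\min(p,q)$, and when $\min(p,q)=1$ it is the set of non-zero dually Lorentzian polynomials. We also prove that a polynomial has these properties in all bidegrees if and only if it is a product of non-zero linear forms with non-negative coefficients.
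\end{abstract}
\maketitle

\section{Introduction}

The Lorentzian polynomials of Br\"and\'en-Huh \cite{BH} encode the mixed Hodge-Riemann relations in degrees zero and one. A homogeneous polynomial $s=\sum c_\gamma x^\gamma$ is \emph{dually Lorentzian} if $\sum c_\gamma x^{\kappa-\gamma}/(\kappa-\gamma)!$ is Lorentzian for large $\kappa$. Ross, S\"u\ss\ and Wannerer \cite[Theorem 1.2]{RSW} proved that, for $s\neq 0$, this holds exactly when $\partial_s=s(\partial_{x_1},\ldots,\partial_{x_n})$ preserves (strictly) Lorentzian polynomials. They deduced that $s$, evaluated at K\"ahler classes, satisfies the Hodge-Riemann relations on $H^{1,1}$.

A K\"ahler package has Hodge-Riemann relations in every degree, and a dually Lorentzian polynomial can already violate those of degree two (Example~\ref{ex:e2}). In this paper we find the right class of polynomials for each degree.

Throughout, $s=\sum c_\gamma x^\gamma\in\RR[x_1,\ldots,x_n]$ is homogeneous of degree $k\geq 1$, and $c_\gamma=0$ for $\gamma\notin\NN^n$. The \emph{signature} of a Hermitian form is the number of its positive eigenvalues minus the number of its negative ones. For a graded vector space $M$ and for $\kappa\in\NN^n$ we put
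\[
\sigma_j(M)=\sum_{i\leq j}(-1)^i(\dim M^i-\dim M^{i-1}),\qquad
P_\kappa=\frac{\CC[h_1,\ldots,h_n]}{(h_1^{\kappa_1+1},\ldots,h_n^{\kappa_n+1})}.
\]

\begin{definition}\label{def:main}
For $\kappa\in\NN^n$ with $|\kappa|=k+2j$ consider the symmetric matrix
\[
T_\kappa(s)=\big(c_{\kappa-\alpha-\beta}\big)_{\alpha,\beta},\qquad \alpha,\beta\in\NN^n,\quad \alpha,\beta\leq\kappa,\quad |\alpha|=|\beta|=j.
\]
We call $s$ \emph{strictly dually $r$-Lorentzian} if $T_\kappa(s)$ is invertible of signature $\sigma_j(P_\kappa)$ whenever $|\kappa|=k+2j$ and $0\leq j\leq r$. Limits of such polynomials are called \emph{dually $r$-Lorentzian}.
\end{definition}

These are finitely many explicit conditions on the coefficients of $s$. For $r=0$ one obtains the polynomials with non-negative coefficients, and for $r=1$ the dually Lorentzian polynomials (Corollary~\ref{cor:r=1}). Proposition~\ref{prop:closure} gives a description that does not involve limits.

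By an \emph{$r$-Lefschetz module} we mean a graded module satisfying the mixed hard Lefschetz theorem and Hodge-Riemann relations in degrees at most $r$ (Definition~\ref{def:lefschetz}). The \emph{$r$-Lorentzian polynomials} are the corresponding higher analogue of Lorentzian polynomials (Definition~\ref{def:rlor}). Our main result is as follows.

\begin{theorem}[Theorem~\ref{thm:modules}, Theorem~\ref{thm:operator}]\label{thm:intromain}
Let $r\geq 0$ and $s\neq 0$. The following are equivalent.
\begin{enumerate}
\item $s$ is dually $r$-Lorentzian.
\item $\partial_s$ preserves strictly $r$-Lorentzian polynomials.
\item $\partial_s$ preserves $r$-Lorentzian polynomials.
\item For every $r$-Lefschetz module $M$ of degree $k+2j$ with $j\leq r$, and all $\omega_1,\ldots,\omega_n$ in its cone, $s(\omega_1,\ldots,\omega_n)$ satisfies the hard Lefschetz theorem and the Hodge-Riemann relations on $M^j$.
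\end{enumerate}
\end{theorem}

For $r=1$ the equivalence of (1), (2) and (3) is the theorem of \cite{RSW}. Condition (4) goes further even then, because $M^0$ may have any dimension. This is what allows us to treat all bidegrees on a K\"ahler manifold. Write $\one=(1,\ldots,1)$.

\begin{theorem}[=Theorem~\ref{thm:kahler}, K\"ahler classes in a given bidegree]\label{thm:introkahler}
Fix $p,q\geq0$, and let $s\neq0$ satisfy $s(\one)\geq0$. Then $s(\omega_1,\ldots,\omega_n)$ satisfies the hard Lefschetz theorem on $H^{p,q}(X)$, for all compact K\"ahler manifolds $X$ of dimension $p+q+k$ and all K\"ahler classes $\omega_i$, if and only if $s$ is dually $\min(p,q)$-Lorentzian. In that case the Hodge-Riemann relations hold as well.
\end{theorem}

In particular, every non-zero dually Lorentzian polynomial satisfies the Hodge-Riemann relations on $H^{p,1}$ for all $p$. The classes in Definition~\ref{def:main} decrease strictly with $r$ (Example~\ref{ex:theta}), so it remains to find their intersection. It contains the products of non-negative linear forms, by the mixed Hodge-Riemann relations. We prove that it contains nothing else.

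\begin{theorem}[=Theorem~\ref{thm:split}, Splitting]\label{thm:introsplit}
A polynomial is dually $r$-Lorentzian for every $r$ if and only if it is a product of linear forms with non-negative coefficients.
\end{theorem}

Thus the mixed hard Lefschetz theorem is, up to sign, the only hard Lefschetz theorem for a polynomial in K\"ahler classes that holds in all bidegrees on all compact K\"ahler manifolds. For $n=2$ the matrices $T_\kappa(s)$ are Toeplitz matrices with reversed columns, so Theorem~\ref{thm:introsplit} is a multivariate counterpart of the Aissen-Schoenberg-Whitney theorem \cite{ASW}.

\subsection{Comparison with other work}
Besides \cite{RSW}, the closest work is that of Lu-Zheng \cite{LuZheng}. They proved that the Hodge-Riemann property on $H^{1,1}$ characterizes the non-zero dually Lorentzian polynomials, which together with \cite{RSW} is the case $p=q=1$ of Theorem~\ref{thm:introkahler}. Extending work of Ross-Toma \cite{RT}, they also proved the Hodge-Riemann relations on $H^{p,q}$ for Schur and Schubert classes of ample vector bundles when $H^{p-2,q-2}=0$; see Li-Zheng \cite{LiZheng} for further results, including on K\"ahler manifolds. Chen \cite{Chen} used \cite{RSW} to treat bidegree $(1,q)$ for certain determinants of simultaneously diagonalizable forms. Larson-Stapledon \cite{LS} obtained higher Hodge-Riemann inequalities for Schur classes under a stronger primitivity condition. These papers concern particular classes attached to vector bundles, whereas we classify all polynomials in K\"ahler classes. We prove nothing about vector bundles that do not split. A different analogue of the theorem of \cite{RSW}, for volume polynomials, is given in \cite{GHMSW}.

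Higher Lorentzian polynomials were introduced in two variables by Macias Marques, McDaniel and Seceleanu \cite{MMS}, who related them to total positivity. Like them, we take the closure of a strict class. Zeng \cite{Zeng} uses the same name for the polynomials whose apolar algebra is $r$-Lefschetz for the open orthant, and we do not claim that the two notions agree in general. Those algebras are covered by Theorem~\ref{thm:intromain}(4), for $\omega_i$ in the open orthant.

Two of our tools have well-known precedents. Deducing hard Lefschetz from the Hodge-Riemann relations in one dimension less is the method of McMullen \cite{McMullen} and Timorin \cite{Timorin}. Producing derivatives of $s$ by twisting with a projective space is a device of Ross-Toma \cite{RT}. The matrix recursion in the proof of Theorem~\ref{thm:introsplit} is the discrete Nahm equation of Braam-Austin \cite{BA}, whose interpretation as a linear flow on a spectral curve is due to Murray-Singer \cite{MS}. Lemma~\ref{lem:limit} was suggested by the behaviour of Nahm's equations on a half-line, as in Kronheimer \cite{Kronheimer}. We prove everything that we need about this recursion.

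\subsection{Organization}
In \S\ref{sec:prelim} we fix our conventions on Lefschetz modules. The induction that proves (1)$\Rightarrow$(4) of Theorem~\ref{thm:intromain} in the strict case occupies \S\ref{sec:strict}, and we pass to limits in \S\ref{sec:closure}. The statements about $\partial_s$ are proved in \S\ref{sec:operators} and the splitting theorem in \S\ref{sec:split}. The consequences for K\"ahler manifolds are drawn in \S\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be a finite-dimensional real vector space. A \emph{Hermitian module of degree $d$} is a finite-dimensional graded complex vector space $M=\bigoplus_{i=0}^dM^i$ with the following data:
\begin{itemize}
\item a non-degenerate Hermitian form $Q$ with $Q(M^i,M^{i'})=0$ for $i+i'\neq d$;
\item a linear action of $V$ by commuting $Q$-self-adjoint operators of degree one.
\end{itemize}
A real homogeneous polynomial $\Omega$ of degree $d-2j$ in these operators gives a Hermitian form $Q_\Omega(a,b)=Q(a,\Omega b)$ on $M^j$. This form is non-degenerate if and only if $\Omega$ is injective on $M^j$.

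\begin{definition}\label{def:lefschetz}
We say that $\Omega$ is \emph{Hodge-Riemann on $M^j$} if $Q_\Omega$ is non-degenerate of signature $\sigma_j(M)$. Given a non-empty open convex cone $K\subset V$, we call $M$ \emph{$r$-Lefschetz} if $\ell_1\cdots\ell_{d-2j}$ is Hodge-Riemann on $M^j$ for all $j\leq\min(r,d/2)$ and all $\ell_i\in K$.
\end{definition}

\begin{lemma}\label{lem:primitive}
Suppose that $\Omega\ell^2$ is Hodge-Riemann on $M^{j-1}$, where $\ell\in V$ (this is vacuous for $j=0$). Then $M^j=\ell M^{j-1}\oplus\ker(\Omega\ell|_{M^j})$, and $\Omega$ is Hodge-Riemann on $M^j$ if and only if $(-1)^jQ_\Omega$ is positive definite on the second summand.
\end{lemma}
\begin{proof}
The restriction of $Q_\Omega$ to $\ell M^{j-1}$ is $Q_{\Omega\ell^2}$, which is non-degenerate of signature $\sigma_{j-1}(M)$. The orthogonal complement of $\ell M^{j-1}$ is $\ker(\Omega\ell|_{M^j})$, and its dimension is $\dim M^j-\dim M^{j-1}=(-1)^j(\sigma_j(M)-\sigma_{j-1}(M))$.
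\end{proof}

By induction on $j$, Definition~\ref{def:lefschetz} is therefore the usual formulation of the mixed hard Lefschetz theorem and Hodge-Riemann relations in degrees at most $r$.

\begin{example}\label{ex:kahler}
Let $X$ be a compact K\"ahler manifold and $0\leq c\leq\dim X$. Put $M^j=H^{c+j,j}(X)$ and $Q(a,b)=\mathrm i^{c^2}\int_Xa\bar b$. By the mixed Hodge-Riemann relations \cite{DN,Cattani}, $M$ is an $r$-Lefschetz module of degree $\dim X-c$ for the K\"ahler cone, for every $r$.

In particular this applies to $P_\kappa$, the cohomology of $\PP^\kappa=\PP^{\kappa_1}\times\cdots\times\PP^{\kappa_n}$. We call the combinations of $h_1,\ldots,h_n$ with positive coefficients \emph{ample}. If $|\kappa|=k+2j$, then $T_\kappa(s)$ is the matrix of $Q_{s(h)}$ in the monomial basis of $P_\kappa^j$.
\end{example}

Orthogonal sums and tensor products of Hermitian modules are formed in the obvious way. We need two further constructions.

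\emph{Shifts.} Let $M[a]^i=M^{i-a}$, with the form $(-1)^aQ$. This module has degree $d+2a$, and $\sigma_j(M[a])=(-1)^a\sigma_{j-a}(M)$. Hence $\Omega$ is Hodge-Riemann on $M[a]^j$ if and only if it is so on $M^{j-a}$.

\emph{Descent.} If $M$ is $r$-Lefschetz of degree $d\geq1$ and $\ell\in K$, let $M_\ell=M/\ker\ell$, with the form $Q(a,\ell b)$. This module has degree $d-1$. Since $\ell$ is injective on $M^j$ for $j\leq r$ and $2j<d$, we have $M_\ell^j=M^j$ in this range. So $M_\ell$ is again $r$-Lefschetz for $K$.

We call a Hermitian module with operators $h_1,\ldots,h_n$ \emph{standard} if it is an orthogonal sum of modules $P_\kappa[a]$, all of the same degree.

\begin{lemma}\label{lem:strings}\
\begin{enumerate}
\item Let $M$ be $r$-Lefschetz and $\ell\in K$. There is a graded $\ell$-invariant subspace $M'\subset M$ that agrees with $M$ in degrees at most $r$ and is an orthogonal sum of shifts of modules $\CC[\ell]/(\ell^{m+1})$.
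\item If $P$ is standard and $1\leq t\leq n$, then $P\otimes\CC[y]/(y^{m+1})$ is standard after replacing the operator $h_t$ by $h_t+y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each $a\leq\min(r,d/2)$ choose a basis of $\ker(\ell^{d-2a+1}|_{M^a})$ that is orthonormal for $(-1)^aQ_{\ell^{d-2a}}$. Under $\ell$ these vectors generate mutually orthogonal copies of $(\CC[\ell]/(\ell^{d-2a+1}))[a]$. Their sum $M'$ contains $M^i$ for $i\leq\min(r,d/2)$ by Lemma~\ref{lem:primitive}. If $d/2<i\leq r$, it also contains $M^i=\ell^{2i-d}M^{d-i}$.

(2) Apply (1), with $r$ large, to the cohomology of $\PP^{\kappa_t}\times\PP^m$ and $\ell=h_t+y$.
\end{proof}

The next lemma turns a signature into a positivity statement. Let $B=\CC[y]/(y^2)$ be the cohomology of $\PP^1$.

\begin{lemma}\label{lem:P1}
Let $X$ be a Hermitian module of degree $k+2j-1$, and let $\Omega,\Omega'$ have degrees $k$ and $k-1$. If $\Omega+y\Omega'$ is Hodge-Riemann on $(X\otimes B)^j$, then
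\[
(-1)^jQ(a,\Omega'a)>0\qquad\text{for all non-zero }a\in X^j\text{ with }\Omega a=0.
\]
\end{lemma}
\begin{proof}
Consider the non-degenerate form $Q_{\Omega+y\Omega'}$ on $X^j\oplus yX^{j-1}$. The subspace $I=yX^{j-1}$ is isotropic, and $I^\perp=\ker(\Omega|_{X^j})\oplus I$. The form induced on $I^\perp/I\cong\ker(\Omega|_{X^j})$ is $Q(a,\Omega'b)$. This space has dimension $\dim X^j-\dim X^{j-1}$. Its signature is that of the whole space, namely
\[
\sigma_j(X\otimes B)=\sigma_j(X)-\sigma_{j-1}(X)=(-1)^j(\dim X^j-\dim X^{j-1}).\qedhere
\]
\end{proof}

\section{Strictly dually $r$-Lorentzian polynomials}\label{sec:strict}

In this section $s$ is strictly dually $r$-Lorentzian. The idea is to induct on the degree of $M$ while the total degree stays fixed, trading one degree of $M$ at a time for a factor $\PP^1$. At the end only a standard module is left.

\begin{lemma}\label{lem:standard}
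Let $P$ be standard of degree $e$ and let $j\leq r$. If $e=k+2j$, then $s(h)$ is Hodge-Riemann on $P^j$. If $e\geq k+2j$, then $s(h)$ is injective on $P^j$.
\end{lemma}
\begin{proof}
Passing to summands and undoing shifts, we may assume $P=P_\kappa$. The first claim is then the definition. For the second, let $h^\alpha$ be a monomial occurring in a non-zero $b\in P_\kappa^j$. Choose $\kappa'$ with $\alpha\leq\kappa'\leq\kappa$ and $|\kappa'|=k+2j$. The image of $b$ in the quotient ring $P_{\kappa'}$ is non-zero, so it is not killed by $s(h)$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $M$ be $r$-Lefschetz of degree $d$ and let $P$ be standard of degree $e$, where $d+e=k+2j$ and $0\leq j\leq r$. Then for all $\ell_1,\ldots,\ell_n\in K$ the operator
\[
\Omega=s(\ell_1+h_1,\ldots,\ell_n+h_n)
\]
is Hodge-Riemann on $(M\otimes P)^j$.
\end{proposition}
\begin{proof}
We induct on $d$. If $d=0$, then $M=M^0$ is positive definite and the $\ell_t$ act as zero, so Lemma~\ref{lem:standard} applies. Let $d\geq1$, and put $X=M\otimes P$ and $\Omega_t=(\partial_{x_t}s)(\ell_1+h_1,\ldots,\ell_n+h_n)$.

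We first show that $\Omega$ is injective on $X^j$. Suppose that $a\in X^j$ and $\Omega a=0$. Let $E$ act on $M^i\otimes P$ as multiplication by $i$. Then $[E,\ell_t]=\ell_t$ and $[E,h_t]=0$, so $[E,\Omega]=\sum_t\ell_t\Omega_t$. As $\Omega$ is self-adjoint,
\begin{equation}\label{eq:euler}
\sum_{t=1}^nQ(a,\ell_t\Omega_ta)=Q(a,E\Omega a)-Q(\Omega a,Ea)=0.
\end{equation}
Fix $t$. By Lemma~\ref{lem:strings}(2), the module $P\otimes B$, with $h_t$ replaced by $h_t+y$, is standard of degree $e+1$. The inductive hypothesis for $M_{\ell_t}$ and this module says that $\Omega+y\Omega_t$ is Hodge-Riemann on $(M_{\ell_t}\otimes P\otimes B)^j$. Applying Lemma~\ref{lem:P1} to the image of $a$ in $M_{\ell_t}\otimes P=X/\ker\ell_t$ gives
\[
(-1)^jQ(a,\ell_t\Omega_ta)\geq0,\qquad\text{with equality only if }\ell_ta=0.
\]
By \eqref{eq:euler} we conclude that $\ell_ta=0$ for every $t$. Hence $s(h)a=\Omega a=0$.

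Write $a=\sum_{i\leq j}a_i$ with $a_i\in M^i\otimes P^{j-i}$. Then $\ell_1a_i=0$ and $s(h)a_i=0$ for each $i$. If $2i<d$, then $\ell_1$ is injective on $M^i$, so $a_i=0$. If $2i\geq d$, then $e\geq k+2(j-i)$, so $a_i=0$ by Lemma~\ref{lem:standard}. Thus $a=0$.

It follows that $Q_\Omega$ is non-degenerate for all $(\ell_1,\ldots,\ell_n)\in K^n$, so its signature is constant on this connected set. To compute it, fix $\ell\in K$ and consider the point $(\ell,0,\ldots,0)$ in the closure of $K^n$. With $M'$ as in Lemma~\ref{lem:strings}(1), the module $M'\otimes P$ agrees with $X$ in degrees at most $j$. It is standard for the operators $\ell+h_1,h_2,\ldots,h_n$ by Lemma~\ref{lem:strings}(2). So at this point $Q_\Omega$ is non-degenerate of signature $\sigma_j(X)$, by Lemma~\ref{lem:standard}. The same then holds at nearby points of $K^n$.
\end{proof}

\begin{corollary}\label{cor:strict}
Let $M$ be $r$-Lefschetz of degree $k+m+2j$, where $m\geq0$ and $j\leq r$. Then $s(\omega_1,\ldots,\omega_n)\ell_1\cdots\ell_m$ is Hodge-Riemann on $M^j$ for all $\omega_i,\ell_i\in K$.
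\end{corollary}
\begin{proof}
Descending along $\ell_1,\ldots,\ell_m$ does not change $M$ in degrees at most $j$, and reduces us to $m=0$. Now take $P=\CC$ in Proposition~\ref{prop:key}.
\end{proof}

\section{Dually $r$-Lorentzian polynomials}\label{sec:closure}

Non-degeneracy need not survive a limit, so an argument is needed to remove strictness. A matrix or vector is called \emph{positive} if all its entries are. For an $n\times n$ matrix $W$ we put $s_W(x)=s(Wx)$. If $J$ is the matrix with all entries $1$, then $s_J=s(\one)(x_1+\cdots+x_n)^k$.

\begin{proposition}\label{prop:closure}
For $s\neq0$ the following are equivalent.
\begin{enumerate}
\item $s$ is dually $r$-Lorentzian.
\item $s(\one)>0$, and $\det T_\kappa(s_W)\neq0$ for all positive $W$ and all $\kappa$ with $|\kappa|=k+2j$, $0\leq j\leq r$.
\item $s_W$ is strictly dually $r$-Lorentzian for all positive $W$.
\end{enumerate}
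\end{proposition}
\begin{proof}
Under (2) the signature of $T_\kappa(s_W)$ does not depend on $W$, and for $W=J$ it is $\sigma_j(P_\kappa)$ by Example~\ref{ex:kahler}. So (2) implies (3). Letting $W$ tend to the identity shows that (3) implies (1).

Assume (1). The conditions with $j=0$ show that $s$ has non-negative coefficients, so $s(\one)>0$. Fix $j\leq r$, put $N=k+2j$, and let $B_N=\CC[y_1,\ldots,y_N]/(y_1^2,\ldots,y_N^2)$. For $v_1,\ldots,v_N\in\CC^n$ define the polynomial function
\[
\tau_s(v_1,\ldots,v_N)=\det\Big(s(v_1y_1+\cdots+v_Ny_N)\colon B_N^j\to B_N^{j+k}\Big),
\]
computed in monomial bases. Let $U\subset\CC^n$ be the set of vectors with positive real part.

\emph{Claim: if $\tilde s$ is strictly dually $r$-Lorentzian, $v_1,\ldots,v_{N-1}$ are real and positive, and $v_N\in U$, then $\tau_{\tilde s}(v_1,\ldots,v_N)\neq0$.}

Write $v_N=v'+\mathrm iv''$ with $v',v''$ real. The operator in question is $\Omega+y_N(\Omega'+\mathrm i\Omega'')$, where $\Omega,\Omega',\Omega''$ are obtained by evaluating $\tilde s$ and its directional derivatives $D_{v'}\tilde s$, $D_{v''}\tilde s$ at $\sum_{i<N}v_iy_i$. By Corollary~\ref{cor:strict}, $\Omega+y_N\Omega'$ is Hodge-Riemann on $B_N^j$. Suppose that $a+y_Nb$, with $a,b\in B_{N-1}$, lies in the kernel. Then
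\[
\Omega a=0,\qquad(\Omega'+\mathrm i\Omega'')a+\Omega b=0.
\]
Pairing the second equation with $a$ and taking real parts gives $Q(a,\Omega'a)=0$, so $a=0$ by Lemma~\ref{lem:P1}. Now $y_Nb$ is killed by $\Omega+y_N\Omega'$, so $b=0$. This proves the claim.

Let $\tilde s\to s$. By Hurwitz's theorem, for positive $v_1,\ldots,v_{N-1}$ the function $\tau_s(v_1,\ldots,v_{N-1},\cdot\,)$ vanishes either nowhere or everywhere on $U$. By symmetry the same holds in each argument. If $\tau_s$ vanished at a tuple of positive vectors, we could therefore replace these vectors by $\one$, one at a time, and obtain $\tau_s(\one,\ldots,\one)=0$. This is impossible, because $s(\one)(y_1+\cdots+y_N)^k$ is injective on $B_N^j$.

Finally, let $|\kappa|=N$. Embed $P_\kappa$ in $B_N$ by sending $h_1,\ldots,h_n$ to sums of $\kappa_1,\ldots,\kappa_n$ of the variables $y_i$, each variable being used once. Then $s_W(h)$ is sent to $s(\sum v_iy_i)$, where each $v_i$ is a column of $W$. So $s_W(h)$ is injective on $P_\kappa^j$, which is (2).
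\end{proof}

\begin{theorem}\label{thm:modules}
Let $s\neq0$ be dually $r$-Lorentzian and let $M$ be $r$-Lefschetz of degree $k+m+2j$, where $m\geq0$ and $j\leq r$. Then $s(\omega_1,\ldots,\omega_n)\ell_1\cdots\ell_m$ is Hodge-Riemann on $M^j$ for all $\omega_i,\ell_i\in K$. Conversely, if the conclusion holds for $m=0$ and the modules $P_\kappa$, then $s$ is dually $r$-Lorentzian.
\end{theorem}
\begin{proof}
Put $W=I+\epsilon J$. Since $K$ is open, the components of $\omega'=W^{-1}\omega$ lie in $K$ for small $\epsilon>0$. We have $s(\omega)=s_W(\omega')$, and $s_W$ is strictly dually $r$-Lorentzian by Proposition~\ref{prop:closure}. So Corollary~\ref{cor:strict} applies. For the converse, taking $\omega=Wh$ with $W$ positive gives condition (3) of Proposition~\ref{prop:closure}.
\end{proof}

\begin{example}\label{ex:theta}
For $0<\theta<\pi/2$, the polynomial $s=x_1^2+2\cos\theta\,x_1x_2+x_2^2$ is dually $r$-Lorentzian if and only if $\theta\leq\pi/(r+2)$.

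Indeed, reverse the columns of $T_\kappa(s)$. For $\kappa=(j+1,j+1)$ the result is tridiagonal with determinant $\sin((j+2)\theta)/\sin\theta$. For all other $\kappa$ it is triangular with diagonal entries $1$. At $\theta=0$ all signatures are the required ones, so they remain so for $\theta<\pi/(r+2)$. If $\theta>\pi/(r+2)$, then $\sin((j+2)\theta)<0$ for some $j\leq r$. That determinant has the wrong sign for $s$ and for all nearby polynomials.
\end{example}

\begin{example}\label{ex:e2}
The Schur polynomial $s=x_1x_2+x_1x_3+x_2x_3$ is dually Lorentzian but not dually $2$-Lorentzian (compare \cite[Example 9.2]{RT}). For $\kappa=(2,2,2)$ we have $T_\kappa(s)=\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$ with $3\times3$ blocks. This is invertible of signature $0$, whereas $\sigma_2(P_\kappa)=2$.
\end{example}

\section{Operators preserving $r$-Lorentzian polynomials}\label{sec:operators}

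\begin{definition}\label{def:rlor}
A homogeneous $f\in\RR[x]=\RR[x_1,\ldots,x_n]$ of degree $d$ is \emph{strictly $r$-Lorentzian} if, for all $j\leq\min(r,d/2)$ and all non-zero $v_1,\ldots,v_{d-2j}\in\RR^n_{\geq0}$, the form
\[
(a,b)\mapsto\partial_a\partial_bD_{v_1}\cdots D_{v_{d-2j}}f
\]
on the homogeneous polynomials of degree $j$ is non-degenerate of signature $\sigma_j(\RR[x])$. Limits of such polynomials are called \emph{$r$-Lorentzian}.
\end{definition}

When we say that $\partial_s$ preserves one of these classes, we refer to polynomials of degree at least $k$.

\begin{theorem}\label{thm:operator}
For $s\neq0$ the following are equivalent.
\begin{enumerate}
\item $s$ is dually $r$-Lorentzian.
\item $\partial_s$ preserves strictly $r$-Lorentzian polynomials.
\item $\partial_s$ preserves $r$-Lorentzian polynomials.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2): Let $f$ be strictly $r$-Lorentzian of degree $d$. The algebra $M=\CC[x]/\{a:\partial_af=0\}$, with $Q(a,b)=(\partial_a\partial_{\bar b}f)(0)$, is a Hermitian module of degree $d$. It agrees with $\CC[x]$ in degrees at most $\min(r,d/2)$. By compactness of the simplex, the conditions of Definition~\ref{def:rlor} persist for $v_i$ in some open convex cone $K\supset\RR^n_{\geq0}\setminus\{0\}$. So $M$ is $r$-Lefschetz for $K$, and Theorem~\ref{thm:modules} with $\omega_i=x_i$ shows that $\partial_sf$ is strictly $r$-Lorentzian.

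(2)$\Rightarrow$(3) holds by continuity.

(3)$\Rightarrow$(1): Let $\mu\geq r\one$, let $W$ be positive and invertible, and put $\omega=Wh$. Then $a\mapsto a(\omega)$ identifies $\CC[x]$ with $P_\mu$ in degrees at most $r$. By Example~\ref{ex:kahler}, for ample $\ell_1,\ldots,\ell_m$ and $d=|\mu|-m\geq0$ the polynomial
\begin{equation}\label{eq:test}
f=\frac1{d!}\int_{\PP^\mu}\ell_1\cdots\ell_m(x_1\omega_1+\cdots+x_n\omega_n)^d
\end{equation}
is strictly $r$-Lorentzian. Taking $m=0$ and $W\to I$ shows that $x^\mu$ is $r$-Lorentzian. Hence $\partial_sx^\mu$ has non-negative coefficients for all large $\mu$, and so $s(\one)>0$.

Now consider pairs $(\mu,j)$ with $\mu\in\NN^n$, $0\leq j\leq r$ and $m=|\mu|-k-2j\geq0$. For positive $W$ and ample $\ell_1,\ldots,\ell_m$, the class $s_W(h)\ell_1\cdots\ell_m$ defines a form on $P_\mu^j$. Its determinant is a polynomial in $W$ and the $\ell_i$, which is non-zero at $W=J$, $\ell_i=\sum h_t$. Call the pair \emph{good} if this form has signature $\sigma_j(P_\mu)$ whenever it is non-degenerate. It suffices to prove that all pairs are good. Indeed, the pairs with $m=0$ then show that $s_W$ is strictly dually $r$-Lorentzian for generic positive $W$, and we can let $W\to I$.

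Pairs with $\mu\geq r\one$ are good. To see this, perturb $W$ to be invertible and take $f$ as in \eqref{eq:test}. Our form is then $(a,b)\mapsto\partial_a\partial_b\partial_sf$, which by (3) is a limit of forms of signature $\sigma_j(P_\mu)$.

We proceed by induction on $j$, and for fixed $j$ by lowering the entries of $\mu$. By symmetry it suffices to show the following: if $(\mu,j)$ is good, $m\geq1$ and $b=\mu_1\geq1$, then $(\mu^-,j)$ is good, where $\mu^-=(b-1,\mu_2,\ldots,\mu_n)$. Put $\mu'=(0,\mu_2,\ldots,\mu_n)$.

Suppose that $\Omega=s_W(h)\ell_1\cdots\ell_{m-1}$ defines a non-degenerate form $F$ on $P_{\mu^-}^j$. Let $\ell$ be ample and let $G$ be the form of $\Omega\ell^{b+1}$ on $P_{\mu'}^{j-b}$ (the zero space if $j<b$). After a small perturbation of the parameters $G$ is also non-degenerate. Its signature is then $\sigma_{j-b}(P_{\mu'})$ by the induction on $j$. For $\epsilon>0$ put
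\[
g=\sum_{i=0}^bh_1^{b-i}(-\epsilon\ell)^i\in P_\mu,\qquad\text{so that}\qquad(h_1+\epsilon\ell)g=(-1)^b\epsilon^{b+1}\ell^{b+1}.
\]
Regard $P_{\mu^-}$ and $P_{\mu'}$ as subspaces of $P_\mu$ spanned by monomials. For small $\epsilon$ we have $P_\mu^j=P_{\mu^-}^j\oplus gP_{\mu'}^{j-b}$, and in this decomposition the form of $\Omega(h_1+\epsilon\ell)$ is
\[
\begin{pmatrix}F+O(\epsilon)&O(\epsilon^{b+1})\\O(\epsilon^{b+1})&\epsilon^{b+1}\big((-1)^bG+O(\epsilon)\big)\end{pmatrix}.
\]
After rescaling the second summand by $\epsilon^{-(b+1)/2}$, this converges to $F\oplus(-1)^bG$. So it is non-degenerate for small $\epsilon$. Since $(\mu,j)$ is good, the signature of $F$ equals
\[
\sigma_j(P_\mu)-(-1)^b\sigma_{j-b}(P_{\mu'})=\sigma_j(P_{\mu^-}),
\]
where we used $\dim P_\mu^i=\dim P_{\mu^-}^i+\dim P_{\mu'}^{i-b}$.
\end{proof}

\begin{corollary}\label{cor:r=1}
A polynomial is dually $1$-Lorentzian if and only if it is dually Lorentzian.
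\end{corollary}
\begin{proof}
Choosing coordinate vectors for the $v_i$ shows that a strictly $1$-Lorentzian polynomial is strictly Lorentzian. The converse follows from \cite[Theorem 1.2]{RSW} applied to the operators $D_v$. Now compare that theorem with Theorem~\ref{thm:operator}.
\end{proof}

\begin{corollary}
A product of dually $r$-Lorentzian polynomials is dually $r$-Lorentzian.
\end{corollary}
\begin{proof}
Condition (2) of Theorem~\ref{thm:operator} is closed under composition.
\end{proof}

\section{Products of linear forms}\label{sec:split}

\begin{theorem}\label{thm:split}
The polynomial $s$ is dually $r$-Lorentzian for every $r$ if and only if it is a product of linear forms with non-negative coefficients.
\end{theorem}

A non-zero product of such forms is dually $r$-Lorentzian by Example~\ref{ex:kahler} and the converse part of Theorem~\ref{thm:modules}. For the rest of this section we assume that $s$ is dually $r$-Lorentzian for every $r$, normalized so that $s(\one)=1$.

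We work on $\PP^1\times\PP^1$ with affine coordinates $z=z_1/z_0$ and $w=w_1/w_0$, and view polynomials of bidegree at most $(a,b)$ as sections of $\OO(a,b)$. A $2\times2$ matrix $A$ gives a section $A(z,w)=\sum_{a,b=0}^1A_{ab}z^aw^b$ of $\OO(1,1)$. Fix positive definite Hermitian matrices $A_1,\ldots,A_n$ and put
\[
H(z,w)=s\big(A_1(z,w),\ldots,A_n(z,w)\big)=\sum_{a,b=0}^kH_{ab}z^aw^b.
\]
The matrix $(H_{ab})$ is Hermitian. Let $\Sigma\subset\PP^1\times\PP^1$ be the zero scheme of $H\in H^0(\OO(k,k))$. We will show that $H$ is a product of $k$ forms of bidegree $(1,1)$.

\begin{lemma}\label{lem:vanishing}
The matrix $(H_{ab})$ is positive definite, and
\[
H^0\big(\OO_\Sigma(k+j,-j-2)\big)=0\qquad\text{for all }j\geq0.
\]
\end{lemma}
\begin{proof}
Put $m=k+2j$. By the K\"unneth formula and Serre duality,
\[
\bigoplus_{i=0}^mH^1\big(\OO(i,i-m-2)\big)=\Sym^mU,
\]
where $U$ has basis $u_0,u_1$ in degree $0$ and $z_0,z_1$ in degree $1$. Multiplication by $A(z,w)$ becomes the derivation $\sum A_{ab}z_a\,\partial/\partial u_b$.

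Let $Y$ be a two-dimensional complex torus. In suitable bases, the maps $H^{1,0}(Y)\to H^{2,1}(Y)$ given by K\"ahler classes are exactly the positive definite Hermitian matrices. So we may identify $U$ with $H^{1,0}(Y)\oplus H^{2,1}(Y)$ in such a way that $A_t$ acts as a K\"ahler class $\eta_t$. The symmetric tensors in $U^{\otimes m}\subset H^*(Y^m)$ form a copy of $\Sym^mU$ whose degree $i$ part lies in $H^{m+i,i}(Y^m)$. On it $A_t$ acts as the K\"ahler class $\omega_t=\sum_{l=1}^m\mathrm{pr}_l^*\eta_t$. The module $\bigoplus_iH^{m+i,i}(Y^m)$ has degree $m$, so by Theorem~\ref{thm:modules} the class $s(\omega)$ is injective on its degree $j$ part. Therefore
\begin{equation}\label{eq:inj}
H\colon H^1\big(\OO(j,-j-k-2)\big)\to H^1\big(\OO(k+j,-j-2)\big)
\end{equation}
is injective.

For $j=0$ this says that $(H_{ab})$ is invertible. This holds for all positive definite $A_1,\ldots,A_n$, and $H=(1+zw)^k$ when every $A_t=I$. By connectedness $(H_{ab})$ is positive definite. The vanishing follows from \eqref{eq:inj} and the long exact sequence of $\Sigma$, since $H^0(\OO(k+j,-j-2))=0$.
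\end{proof}

For $k\times k$ matrices $\beta$ and $D=D^*$ we define
\begin{gather*}
N_{\beta,D}=(w+\beta^*)(z+\beta)+D,\\
\FF_{\beta,D}=\coker\big(N_{\beta,D}\colon\OO(-1,0)^k\to\OO(0,1)^k\big).
\end{gather*}
The coefficient of $z^kw^k$ in $\det N_{\beta,D}$ is $1$, so $N_{\beta,D}$ is injective as a map of sheaves.

For a matrix polynomial $R(z)$ write $R^\dagger(w)=R(\bar w)^*$. Suppose that
\begin{equation}\label{eq:ses}
0\to\OO(-1,0)^k\xrightarrow{\ R\ }\OO^{k+l}\xrightarrow{\ S\ }\OO(e,0)^l\to0
\end{equation}
is exact. Taking adjoints on fibres shows that
\[
0\to\OO(0,-e)^l\xrightarrow{\ S^\dagger\ }\OO^{k+l}\xrightarrow{\ R^\dagger\ }\OO(0,1)^k\to0
\]
is exact too. Consequently
\begin{equation}\label{eq:swap}
\coker(R^\dagger R)\cong\OO^{k+l}/(\im R+\im S^\dagger)\cong\coker(SS^\dagger).
\end{equation}

\begin{lemma}\label{lem:step}
Put $D'=D+\beta^*\beta-\beta\beta^*$.
\begin{enumerate}
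\item If $H^0(\FF_{\beta,D}(1,-3))=0$, then $D'$ is invertible.
\item If $D'$ is positive definite, $\gamma=(D')^{1/2}$ and $\beta'=\gamma^{-1}\beta\gamma$, then $\FF_{\beta',D'}\cong\FF_{\beta,D}(1,-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group in question is the kernel of
\[
N_{\beta,D}\colon H^1(\OO(0,-3))^k\to H^1(\OO(1,-2))^k.
\]
In the bases $u_1,u_0$ and $z_1,z_0$ this map has matrix $\left(\begin{smallmatrix}I&\beta^*\\ \beta&\beta^*\beta+D\end{smallmatrix}\right)$, whose determinant is $\det D'$.

(2) Let $R=\left(\begin{smallmatrix}\gamma\\-(z+\beta')\end{smallmatrix}\right)$ and $S=(z+\beta,\ \gamma)$. Then $SR=0$, and both matrices have rank $k$ at every point, including $z=\infty$. So \eqref{eq:ses} is exact with $l=k$ and $e=1$. We have $R^\dagger R=N_{\beta',D'}$ and
\[
SS^\dagger=(z+\beta)(w+\beta^*)+D'=N_{\beta,D},
\]
the latter as a map $\OO(0,-1)^k\to\OO(1,0)^k$. Now use \eqref{eq:swap}.
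\end{proof}

\begin{lemma}\label{lem:flow}
There are $k\times k$ matrices $\beta_j$ and $D_j$, for $j\geq0$, with $D_j$ positive definite for $j\geq1$, such that $\det N_{\beta_j,D_j}=H/H_{kk}$ and
\begin{equation}\label{eq:nahm}
D_{j+1}=D_j+\beta_j^*\beta_j-\beta_j\beta_j^*,\qquad\beta_{j+1}=D_{j+1}^{-1/2}\beta_jD_{j+1}^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:vanishing} and the Cholesky decomposition, there is a unique row of polynomials $S=(\phi_0,\ldots,\phi_k)$ such that $H=SS^\dagger$ and each $\phi_i$ has degree $i$ and positive leading coefficient. It depends continuously on $H$. Define a matrix $\beta_0$ and a row vector $g$ by
\[
z\,(\phi_0,\ldots,\phi_{k-1})=-(\phi_0,\ldots,\phi_{k-1})\beta_0-\phi_kg,
\]
and put $R=\left(\begin{smallmatrix}z+\beta_0\\g\end{smallmatrix}\right)$ and $D_0=g^*g$. In the bases $\phi_i(\zeta)$, the matrix $R$ is multiplication by $z-\zeta$ from polynomials in $\zeta$ of degree less than $k$ to those of degree at most $k$, and $S$ is evaluation at $\zeta=z$. So \eqref{eq:ses} is exact with $l=1$ and $e=k$. By \eqref{eq:swap} we get $\FF_{\beta_0,D_0}\cong\OO_\Sigma(k,0)$.

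Consider first the case that every $A_t=I$, so that $\phi_i=\binom ki^{1/2}z^i$. Index rows and columns by $0,\ldots,k-1$. We have $D_0=\diag(0,\ldots,0,k)$, and the only non-zero entries of $\beta_0$ are $(\beta_0)_{i,i-1}=-\sqrt{i/(k-i+1)}$. For matrices of this shape, with $(\beta_j)_{i,i-1}=-\sqrt{b_{i,j}}$ and $D_j=\diag(d_{i,j})$, the recursion \eqref{eq:nahm} reads
\[
d_{i,j+1}=d_{i,j}+b_{i+1,j}-b_{i,j},\qquad b_{i,j+1}=b_{i,j}\,d_{i-1,j+1}/d_{i,j+1},
\]
where $b_{0,j}=b_{k,j}=0$. Substitution shows that for $j\geq1$ the solution is
\[
b_{i,j}=\frac{i(k-i)}{(k+j-i)(k+j-i+1)},\qquad d_{i,j}=\frac{j(k+j)}{(k+j-i-1)(k+j-i)}.
\]
In particular $D_j$ is positive definite for all $j\geq1$ in this case.

Now let $(A_1,\ldots,A_n)$ vary over the connected set of all positive definite tuples. Suppose that $\beta_j$ and $D_j$ have been constructed as continuous functions on this set, with
\begin{equation}\label{eq:Fj}
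\FF_{\beta_j,D_j}\cong\OO_\Sigma(k+j,-j).
\end{equation}
Then $\FF_{\beta_j,D_j}(1,-3)\cong\OO_\Sigma(k+j+1,-j-3)$ has no non-zero sections by Lemma~\ref{lem:vanishing}. So $D_{j+1}$ is invertible everywhere, by Lemma~\ref{lem:step}(1). Being positive definite at $(I,\ldots,I)$, it is positive definite everywhere. Thus $\beta_{j+1}$ is defined and continuous, and Lemma~\ref{lem:step}(2) gives \eqref{eq:Fj} for $j+1$.

Finally, comparing Fitting ideals in \eqref{eq:Fj} shows that $\det N_{\beta_j,D_j}$ is a constant multiple of $H$. The constant is read off from the coefficient of $z^kw^k$.
\end{proof}

\begin{lemma}\label{lem:limit}
There are $b_i\in\CC$ and $d_i\geq0$ such that
\[
H=H_{kk}\prod_{i=1}^k\big((w+\bar b_i)(z+b_i)+d_i\big).
\]
\end{lemma}
\begin{proof}
Let $\|\cdot\|$ be the Frobenius norm and put $\Delta_j=D_{j+1}-D_j=[\beta_j^*,\beta_j]$. The $D_j$ are positive semidefinite with constant trace, so $D_j$ and $\Delta_j$ are bounded. The $\beta_j$ all have the same spectrum. They are bounded too, since otherwise a subsequence of $\beta_j/\|\beta_j\|$ would converge to a non-zero matrix that is both normal and nilpotent.

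Fix $j$ and write $\beta=\beta_j$, $\beta'=\beta_{j+1}$ and $\gamma=D_{j+1}^{1/2}$, so that $\gamma\beta'=\beta\gamma$. Then $\tr(\beta'\gamma(\gamma\beta)^*)=\tr(\gamma\beta'\gamma\beta^*)=\|\beta\gamma\|^2$, and hence
\[
\tr\big(D_{j+1}(\Delta_{j+1}-\Delta_j)\big)=\|\beta'\gamma\|^2+\|\gamma\beta\|^2-2\|\beta\gamma\|^2=\|\beta'\gamma-\gamma\beta\|^2.
\]
It follows that
\[
\tr(D_{j+1}\Delta_{j+1})-\tr(D_j\Delta_j)=\|\Delta_j\|^2+\|\beta'\gamma-\gamma\beta\|^2.
\]
The sequence $\tr(D_j\Delta_j)$ is bounded, so both terms on the right tend to zero as $j\to\infty$. Therefore $[\beta_j^*,\beta_j]\to0$ and $[\beta_j,D_{j+1}]=\gamma(\beta'\gamma-\gamma\beta)\to0$.

Let $(\beta_\infty,D_\infty)$ be a limit point of $(\beta_j,D_j)$. Then $\beta_\infty$ is normal and commutes with the positive semidefinite matrix $D_\infty$, so the two can be diagonalized by a single unitary matrix. Since $\det N_{\beta_\infty,D_\infty}=H/H_{kk}$, the lemma follows.
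\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
The products of $k$ sections of $\OO(1,1)$ form a Zariski closed subset of $H^0(\OO(k,k))$. The tuples of positive definite Hermitian matrices are Zariski dense among all tuples of complex $2\times2$ matrices. So by Lemma~\ref{lem:limit}, for all $a,b,c\in\CC^n$ the polynomial $s(a+zb+wc)$ is a product of $k$ polynomials of bidegree at most $(1,1)$.

If $s(b)\neq0$, this product has degree $k$ in $z$, so every factor involves $z$. Its total degree is $k$, so every factor has total degree one. Thus the restriction of $s$ to a general plane in $\PP^{n-1}$ is a product of linear forms. For $n\geq3$ an irreducible factor of $s$ stays irreducible on a general plane, by Bertini's theorem. Hence $s=L_1\cdots L_k$ with complex linear forms $L_i$, and for $n\leq2$ this is automatic. We may assume $L_i(\one)=1$.

Given a positive $v\in\RR^n$, take $A_t=\diag(1,v_t)$. Then $H=\prod_i(1+L_i(v)zw)$. If $L_i(v)\neq0$, the factor $1+L_i(v)zw$ is irreducible, so it is proportional to one of the factors in Lemma~\ref{lem:limit}. This forces $L_i(v)>0$. Thus $L_i$ is real and non-negative on all positive vectors, and so its coefficients are non-negative.
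\end{proof}

\section{Applications}\label{sec:applications}

\subsection{K\"ahler classes in a given bidegree}

Let $X$ be a compact K\"ahler manifold of dimension $p+q+k$ and let $\Omega\in H^{k,k}(X,\RR)$. The \emph{hard Lefschetz theorem} for $\Omega$ on $H^{p,q}(X)$ is the statement that $\Omega\colon H^{p,q}(X)\to H^{p+k,q+k}(X)$ is bijective. The \emph{Hodge-Riemann relations} say that, for every K\"ahler class $\omega$,
\[
\mathrm i^{p-q}(-1)^{(p+q)(p+q-1)/2}\int_Xa\,\bar a\,\Omega>0
\]
for all non-zero $a\in H^{p,q}(X)$ with $a\,\Omega\,\omega=0$.

\begin{theorem}\label{thm:kahler}
Let $p,q\geq0$ and $s\neq0$.
\begin{enumerate}
\item Suppose that $s$ is dually $r$-Lorentzian. Let $X$ be a compact K\"ahler manifold of dimension $p+q+k$ with $H^{p-r-1,q-r-1}(X)=0$, which is automatic if $\min(p,q)\leq r$. Then for all K\"ahler classes $\omega_1,\ldots,\omega_n$, the class $s(\omega_1,\ldots,\omega_n)$ satisfies the hard Lefschetz theorem and the Hodge-Riemann relations on $H^{p,q}(X)$.
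\item Suppose that $s(\one)\geq0$, and that $s(\omega_1,\ldots,\omega_n)$ satisfies the hard Lefschetz theorem on $H^{p,q}(X)$ for all smooth projective $X$ of dimension $p+q+k$ and all real ample classes $\omega_i$. Then $s$ is dually $\min(p,q)$-Lorentzian.
\end{enumerate}
\end{theorem}
\begin{proof}
By complex conjugation we may assume $p\geq q$.

(1) Let $M$ be the module of Example~\ref{ex:kahler} with $c=p-q$. It has degree $k+2q$, and $M^q=H^{p,q}(X)$. If $q\leq r$, then Theorem~\ref{thm:modules} shows that $\Omega=s(\omega_1,\ldots,\omega_n)$ is Hodge-Riemann on $M^q$ and that $\Omega\omega^2$ is Hodge-Riemann on $M^{q-1}$. The claim follows from Lemma~\ref{lem:primitive}, since the sign in the definition above equals $(-1)^q\mathrm i^{c^2}$.

If $q>r$, then $M^{q-r-1}=0$. By the classical hard Lefschetz theorem $M^i=0$ for all $i<q-r$. Hence $M=\widetilde M[q-r]$ for an $r$-Lefschetz module $\widetilde M$ of degree $k+2r$, and we argue in the same way with $\widetilde M^r$.

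(2) Let $|\kappa|=k+2j$ with $j\leq q$. Let $Y$ be a product of $p+q-2j$ elliptic curves, with coordinates $\zeta_l$ and the ample class $\eta=\mathrm i\sum d\zeta_l\wedge d\bar\zeta_l$. The class
\[
\theta=d\zeta_1\wedge\cdots\wedge d\zeta_{p-j}\wedge d\bar\zeta_{p-j+1}\wedge\cdots\wedge d\bar\zeta_{p+q-2j}\in H^{p-j,q-j}(Y)
\]
is non-zero and satisfies $\theta\eta=0$. On $X=Y\times\PP^\kappa$ take $\omega_i=\eta+\sum_tW_{it}h_t$, with $W$ positive. For $b\in P_\kappa^j$ we have $\theta b\in H^{p,q}(X)$ and $s(\omega_1,\ldots,\omega_n)\theta b=\theta\,s_W(h)b$. Thus $T_\kappa(s_W)$ is invertible. The case $j=0$, $W=J$ gives $s(\one)>0$, and Proposition~\ref{prop:closure} applies.
\end{proof}

Combining this with Corollary~\ref{cor:r=1} and Theorem~\ref{thm:split} gives the two extreme cases.

\begin{corollary}
A non-zero dually Lorentzian polynomial of degree $\dim X-p-q$, evaluated at K\"ahler classes on a compact K\"ahler manifold $X$, satisfies the hard Lefschetz theorem and the Hodge-Riemann relations on $H^{p,q}(X)$ whenever $H^{p-2,q-2}(X)=0$.
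\end{corollary}

\begin{corollary}
The class $s(\omega_1,\ldots,\omega_n)$ satisfies the hard Lefschetz theorem in all bidegrees, for all compact K\"ahler manifolds and all K\"ahler classes $\omega_i$, if and only if $s$ or $-s$ is a product of non-zero linear forms with non-negative coefficients.
\end{corollary}

\subsection{Other K\"ahler packages}

Theorem~\ref{thm:modules} uses no geometric property of $M$. By \cite{Cattani}, a K\"ahler package that holds for every element of an open convex cone also holds in mixed form. So the theorem applies to the algebra of a simple polytope \cite{McMullen} and to the Chow ring of a matroid \cite{AHK}. In each of these, a non-zero dually $r$-Lorentzian polynomial in ample classes, multiplied by further ample classes to reach the right degree, satisfies the Hodge-Riemann relations in degrees at most $r$.

\end{document}
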